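\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{The complete spectrum of precise rates of decay in homogeneous fragmentations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a homogeneous fragmentation of the unit interval, we study the points whose fragment has a length asymptotically between $ae^{-vt}$ and $be^{-vt}$. Krell found the Hausdorff dimension of this set for fixed non-critical parameters, assuming conservation of mass and an absolute continuity condition. We remove both assumptions and obtain the dimension almost surely for all parameters at once. The critical case is included, and the set is then uncountable. We also compute the Hausdorff measure for every gauge function, and the dimension of the sets on which the lower and upper limits are prescribed exactly.
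\end{abstract}

\noindent{\bf A.M.S. Classification.} 60J80, 60G51, 28A78.

\section{Introduction.}

Fragmentation processes model objects that break repeatedly and at random, as rocks do in a crusher or polymer chains under degradation. The book \cite{B06} gives an account of the theory. This paper is about the speed at which the fragment around a given point shrinks, measured up to a multiplicative constant.

Informally, a homogeneous interval fragmentation is a decreasing family of random open subsets $F(t)$ of $(0,1)$ whose components break independently, at rates that do not depend on their lengths. Write $I_x(t)$ for the component that contains $x$. At a uniformly chosen point $x$, the process $-\log|I_x(t)|$ is a subordinator \cite{B01}. Exceptional points have other rates of decay, and Berestycki \cite{Be} found the Hausdorff dimension of the set where $t^{-1}\log|I_x(t)|\to-v$. Krell \cite{Kr} introduced, for $0<a<b<\infty$, the finer set
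\[
G_{(v,a,b)}:=\Big\{x:\ a\le\liminf_{t\to\infty}e^{vt}|I_x(t)|\le\limsup_{t\to\infty}e^{vt}|I_x(t)|\le b\Big\}.
\]
Her main theorem involves the rate $\rho=\rho(v,\log(b/a))$ at which a L\'evy process leaves an interval, defined in (\ref{rho}) below. For fixed $(v,a,b)$, almost surely, $G_{(v,a,b)}$ is empty if $\rho>v$ and has dimension $1-\rho/v$ if $\rho<v$. The theorem assumes that mass is conserved and that the L\'evy measure of the subordinator has an absolutely continuous part of infinite mass. This excludes, for instance, every fragmentation with a finite dislocation rate. Under the same assumptions, Krell and Rouault \cite{KR} later estimated the probability that a fragment stays confined for a long time when $\rho>v$. Neither paper treats the case $\rho=v$.

We consider every non-degenerate homogeneous interval fragmentation, with or without loss of mass. We also study the disjoint level sets
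\[
E_{(v,a,b)}:=\Big\{x:\ \liminf_{t\to\infty}e^{vt}|I_x(t)|=a,\ \ \limsup_{t\to\infty}e^{vt}|I_x(t)|=b\Big\}.
\]
Our main result is Theorem~\ref{main}. It states that, almost surely on the event that some point survives, the following facts hold \emph{simultaneously for all parameters}.
\begin{itemize}
\item For $0<a\le b<\infty$, the sets $G_{(v,a,b)}$ and $E_{(v,a,b)}$ are non-empty if and only if $\rho\le v$. They are then uncountable, with Hausdorff and packing dimension $1-\rho/v$.
\item When they are non-empty, their Hausdorff measure for a gauge $g$ is infinite if $\limsup_{r\to0}\log g(r)/\log r\le1-\rho/v$, and zero otherwise. So they have no exact gauge.
\item If $a=0<b$ or $a<b=\infty$, then $E_{(v,a,b)}$ is non-empty if and only if $\rho<v$, and its Hausdorff dimension is again $1-\rho/v$.
\end{itemize}

The closest results of this form are those of Attia and Barral \cite{AB}. They obtain simultaneous spectra and a zero--infinity law for the level sets of the averages $S_n/n$ of a branching random walk; an earlier zero--infinity law, for Besicovitch sets, is in \cite{MWW}. These level sets do not detect fluctuations of order one, which are our subject here. We borrow from \cite{AB} the idea of a cascade whose parameters change slowly with the generation, and from \cite{Kr} the use of an additive martingale carried by confined fragments. We build our martingales from countably many selection rules, and control them all at once by a concentration inequality. No ergodic theorem for the confined L\'evy process is needed, and this is why absolute continuity can be dropped.

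Section~\ref{sprel} collects what we need about fragmentations and L\'evy processes. The martingales are defined in Section~\ref{smart}, and their uniform convergence is proved in Section~\ref{slim}. The main theorem is stated and proved in Section~\ref{sdim}. The appendix establishes the properties of $\rho$.

\section{Preliminaries.}\label{sprel}

\subsection{The fragmentation.}

Let $F=(F(t),t\ge0)$ be a homogeneous interval fragmentation with $F(0)=(0,1)$ and natural filtration $(\cF_t)$. The components of $F(t)$ are called fragments, and they form a set $\cJ(t)$. Given $\cF_t$, they evolve independently, each as an affine image of $F$. For $J\in\cJ(t)$ and $s\le t$, we write $J(s)$ for the fragment at time $s$ that contains $J$. We put $|I_x(t)|=0$ if $x\notin F(t)$, and $F(\infty):=\bigcap_tF(t)$.

The law of $F$ is determined by two erosion rates, whose sum we call $c$, and by a dislocation measure $\nu$ on the open sets $U\subsetneq(0,1)$; see \cite{Ba}. If $u_1\ge u_2\ge\dots$ are the lengths of the components of $U$, then $\int(1-u_1)\,\nu(dU)<\infty$. The fragmentation is conservative when $c=0$ and $\sum_ju_j=1$ $\nu$-almost everywhere. In that case $F(\infty)$ has full Lebesgue measure. Define
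\[
\kappa(q):=c(q+1)+\int\Big(1-\sum_{j:\,u_j>0}u_j^{q+1}\Big)\,\nu(dU)\in[-\infty,\infty),\qquad q\in\mathbb R.
\]
Throughout the paper we assume only that
\begin{equation}\label{nondeg}
\kappa(-1)<0,
\end{equation}
which means that the mean number of fragments grows. This holds for every conservative fragmentation with $\nu\ne0$. When it fails, $F$ either becomes empty or consists of a single interval forever.

\subsection{The tagged fragment.}

Let $V$ be uniform on $(0,1)$ and independent of $F$. By \cite{B01} and \cite[Chapter 3]{B06}, $\xi(t):=-\log|I_V(t)|$ is a subordinator with drift $c$ and L\'evy measure
\[
L(dx)=e^{-x}\sum_j\nu(-\log u_j\in dx),
\]
sent to $+\infty$ at rate $k:=\kappa(0)$. Its Laplace exponent is $\kappa(q)=k+cq+\int(1-e^{-qx})L(dx)$, and $L\neq0$ by (\ref{nondeg}). We use $\PP,\EE$ for the fragmentation and $\bP,\bE$ for L\'evy processes. Conditioning on $F$ gives, for every measurable functional $H\ge0$,
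\begin{equation}\label{mto}
\EE\sum_{J\in\cJ(t)}H\big(-\log|J(s)|,\,s\le t\big)=\bE\big[e^{\xi(t)}H(\xi(s),\,s\le t);\ \xi(t)<\infty\big].
\end{equation}
In particular
\begin{equation}\label{moments}
\EE\sum_{J\in\cJ(t)}|J|^{q+1}=e^{-t\kappa(q)},\qquad q\in\mathbb R .
\end{equation}
Since $\kappa(1)>2c$, it follows that $e^{ct}\sup_x|I_x(t)|\to0$ almost surely. Only the rates $v>c$ are therefore of interest, and we put $w:=v-c>0$.

The function $\kappa$ is concave, upper semicontinuous, and continuous on the interval where it is finite. Moreover $\kappa(q)/q\to c$ as $q\to+\infty$, and $\kappa(q)/|q|\to-\infty$ as $q\to-\infty$. Hence, for $v>c$, the supremum
\[
\kappa^*(v):=\sup_{q\in\mathbb R}\,(\kappa(q)-qv)
\]
is finite and attained, and it is unchanged if $q$ is restricted to the rationals.

\subsection{The exit rate from an interval.}

Fix $v>c$. Under $\bP_y$, let $Y_t:=y+vt-\xi(t)$, and let $T_\beta:=\inf\{t:Y_t\notin[0,\beta]\}$. Let $W$ be the continuous function on $[0,\infty)$ whose Laplace transform is $1/(v\lambda-\kappa(\lambda))$ for large $\lambda$, and let $W^{(q)}:=\sum_{n\ge0}q^nW^{*(n+1)}$. We use the following standard facts; see \cite{B97} and \cite[Chapter 8]{Ky}. The function $W$ is non-decreasing, and $W^{(q)}(0)=1/w$. The map $(q,x)\mapsto W^{(q)}(x)$ is continuous, and entire in $q$. The Laplace transform of $W^{(q)}$ is $1/(v\lambda-\kappa(\lambda)-q)$ for large $\lambda$. Finally, for $\beta>0$,
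\begin{equation}\label{exit}
\bE_y\big[e^{-qT_\beta};\,Y_{T_\beta}=\beta\big]=\frac{W^{(q)}(y)}{W^{(q)}(\beta)},\qquad q\ge0,\quad 0\le y\le\beta .
\end{equation}
(Killing only replaces $q$ by $q+k$ in the usual statements.) As in \cite{B97,Kr}, we set
\begin{equation}\label{rho}
\rho(v,\beta):=\inf\{q\ge0:\ W^{(-q)}(\beta)=0\}\in(0,\infty],\qquad 0\le\beta<\infty,
\end{equation}
with $\inf\emptyset=\infty$. We also set $\rho(v,\infty):=\kappa^*(v)$.

\begin{theorem}\label{levy}
Let $v>c$ and $0<\beta<\infty$.
\begin{enumerate}
\item If $0\le q<\rho(v,\beta)$, there is $C<\infty$ such that $\bP_y(T_\beta\ge t)\le Ce^{-qt}$ for all $y\in[0,\beta]$ and $t\ge0$. If $q>\rho(v,\beta)$, then $\bP_0(T_\beta>n)\ge e^{-qn}$ for infinitely many integers $n$.
\item The map $\rho(v,\cdot):[0,\infty)\to(0,\infty]$ is continuous, non-increasing, and strictly decreasing where it is finite. We have $\rho(v,0)=\infty$, and $\rho(v,\beta)<\infty$ implies $L((0,\beta))>0$.
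\item $\rho(v,\beta)\to\kappa^*(v)$ as $\beta\to\infty$.
\end{enumerate}
\end{theorem}

For absolutely continuous transition probabilities, point 1 is contained in \cite{B97} and point 2 in \cite{La}. Noba and Yamato \cite{NY} study decay parameters through scale functions for much more general processes. The appendix gives a direct proof of the statement above.

\subsection{Guiding the L\'evy process through a strip.}

The next two lemmas take the place of the ergodic theorem used in \cite{Kr}. They hold in the lattice case too.

\begin{lemma}\label{steer}
Let $j>0$ belong to the support of $L$, let $y_+-y_-\ge j$, and let $\eta>0$. There are an integer $n$ and $p>0$ with the following property. For all $y\in[y_-,y_+]$ and $z\in[y_-,y_+-j]$, with $\bP_y$-probability at least $p$:
\begin{itemize}
\item $Y$ stays in $(y_--\eta,y_++\eta)$ during $[0,n]$;
\item during that time it comes within $\eta$ of $z$, and within $\eta$ of $z+j$;
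\item $Y_n\in(z-\eta,z+j+\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide time into steps of length $1/l$, where $l$ is an integer such that $\gamma:=w/l<\min(\eta,j)/4$. Let $\Delta$ be the increment of $\xi(t)-ct$ over a step. Call the step \emph{up} if $\Delta<\gamma/2$, and \emph{down} if $|\Delta-j|<\gamma$. Both events have positive probability. Indeed, the jumps below a small enough threshold add up to less than $\gamma/2$ with positive probability. Independently, we can require no killing, and either no larger jump or exactly one, within $\gamma/2$ of $j$.

Prescribe a down step whenever the step starts at or above $z+j$, and an up step otherwise. An up step raises $Y$ by an amount in $(\gamma/2,\gamma]$. A down step lowers it by an amount in $(j-2\gamma,j)$. So, observed at the ends of the steps, $Y$ stays in $[y_-,y_++\gamma]$. It enters $[z,z+j+\gamma)$ after a number of steps that is bounded uniformly in $y$ and $z$, and it never leaves this interval again. After a further bounded number of steps it has visited $[z+j,z+j+\gamma)$ and, one step later, $(z,z+3\gamma)$.

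Within a step, $Y$ is never more than $\gamma$ above its initial value, nor more than $\gamma$ below its final value. It is therefore enough to prescribe the first $nl$ steps, with $n$ large.
\end{proof}

\begin{lemma}\label{block}
Let $0<\beta<\infty$ with $\rho:=\rho(v,\beta)<\infty$, and let $\delta>0$. There are $\theta>0$ and $\eta\in(0,\delta)$ such that, for infinitely many integers $\tau$ and all $y\in[0,\beta]$,
\[
\bP_y\Big(\inf_{[0,\tau]}Y\in H_1,\ \sup_{[0,\tau]}Y\in H_2,\ Y_\tau\in H_3\Big)\ge e^{-(\rho-2\theta)\tau},
\]
where $H_1:=[-\delta,-\eta]$, $H_2:=[\beta+\eta,\beta+\delta]$ and $H_3:=[\eta,\beta-\eta]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{levy}.2 we can choose $j\in(0,\beta)$ in the support of $L$, and $\theta>0$ with $\rho(v,\beta+\delta)<\rho-3\theta$. Put $\eta:=\min(\delta,\beta-j)/10$, $y_-:=-\delta/2$ and $y_+:=\beta+\delta/2$.

Apply Lemma~\ref{steer} on $[y_-,y_+]$ with $z=y_+-j$, and then on $[y_--\eta,y_++\eta]$ with $z=y_-$. This gives $n_0$ and $p_0>0$, independent of $y$, such that the following event has probability at least $p_0$. The process comes within $\eta$ of $y_+$, then reaches $[y_--\eta,y_-+\eta]$ at a stopping time $S\le n_0$, and it stays in $(y_--2\eta,y_++2\eta)$ until time $S$.

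By Theorem~\ref{levy}.1, there are infinitely many integers $t\ge n_0$ with $\bP_0(T_{\beta+\delta}>t)\ge e^{-(\rho-3\theta)t}$. Since $y_+-y_-=\beta+\delta$, the strong Markov property at $S$ shows that, with probability at least $p_0e^{-(\rho-3\theta)t}$, the path on $[0,t]$ stays in $(y_--2\eta,y_++2\eta)$ and comes within $\eta$ of both $y_-$ and $y_+$.

From time $t$, apply Lemma~\ref{steer} on $[y_--2\eta,y_++2\eta]$ with $z=(\beta-j)/2$, and call its constants $n$ and $p$. The required event then occurs for $\tau=t+n$ with probability at least $pp_0e^{-(\rho-3\theta)t}$. This exceeds $e^{-(\rho-2\theta)\tau}$ when $t$ is large.
\end{proof}

\section{A family of additive martingales.}\label{smart}

We now introduce countably many ways of selecting descendants of a fragment. By combining them we shall be able to follow any of uncountably many strips.

A \emph{pattern} is a list $\pi=(\tau,N,\hat v,O_1,O_2,O_3)$, where $\tau$ and $N$ are positive integers, $\hat v>0$ is rational, and the $O_i$ are bounded open intervals with rational endpoints. A \emph{rule} is a pair $R=(\pi,z)$ with $z\in N^{-1}\mathbb Z$. Applied at an integer time $t$ to a fragment $J\in\cJ(t)$, it selects those $J'\in\cJ(t+\tau)$, $J'\subset J$, for which the path
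\[
\omega(s):=z+\hat vs+\log|J'(t+s)|,\qquad0\le s\le\tau,
\]
satisfies $\inf\omega\in O_1$, $\sup\omega\in O_2$ and $\omega(\tau)\in O_3$.

A selected fragment has $|J'|/|J|=e^{\omega(\tau)-\omega(0)-\hat v\tau}$. The number of selected fragments is therefore at most
\[
B_\pi:=\exp(\hat v\tau+\sup O_2-\inf O_3).
\]
Let $m_R(J)$ be the conditional mean of this number given $\cF_t$. By (\ref{mto}) it is a deterministic function of $R$ and $|J|$.

A \emph{curve} is a continuous, piecewise $C^1$ function $f$. The rule that \emph{follows $f$ with pattern $\pi$} at time $t$ is $(\pi,\lfloor Nf(t)\rfloor/N)$.

\begin{lemma}\label{pattern}
Let $v>c$ and $0<\beta<\infty$ with $\rho:=\rho(v,\beta)\le v$, and let $\delta>0$. There are a pattern $\pi$ and numbers $\theta>0$ and $\sigma\in(|\hat v-v|,v)$ with the following property. Let $t$ be an integer, let $f$ be a curve with $|f'-v|\le\sigma$ on $[t,t+\tau]$, and let $J\in\cJ(t)$ satisfy $f(t)+\log|J|\in[0,\beta]$. Then, for the rule $R$ that follows $f$ with pattern $\pi$ at time $t$:
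\begin{enumerate}
\item $m_R(J)\ge4e^{(v-\rho+\theta)\tau}\ge4$;
\item for each selected $J'$, the path $X(s):=f(s)+\log|J'(s)|$ satisfies
\[
\inf_{[t,t+\tau]}X\in(-2\delta,0),\qquad\sup_{[t,t+\tau]}X\in(\beta,\beta+2\delta),\qquad X(t+\tau)\in[0,\beta].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta,\eta,\tau$ from Lemma~\ref{block}, with $\tau$ so large that $e^{\theta\tau}\ge4e^\beta$. Choose $N>8/\eta$, then $0<\sigma<\min(v,\eta/(8\tau))$, and a rational $\hat v$ with $|\hat v-v|<\sigma$. Let $O_i$ contain the closed $\eta/4$-neighbourhood of $H_i$ and be contained in its $\eta/2$-neighbourhood.

For $J'\subset J$ in $\cJ(t+\tau)$, put $\tilde\omega(s):=f(t)+vs+\log|J'(t+s)|$. On $[0,\tau]$ we have $|\omega-\tilde\omega|\le\eta/4$ and $|X(t+\cdot)-\tilde\omega|\le\eta/8$. If $J'$ is selected, the infimum, supremum and final value of $X$ are thus within $7\eta/8$ of $H_1$, $H_2$ and $H_3$ respectively. This gives point 2.

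In the other direction, $J'$ is selected as soon as $\tilde\omega$ belongs to the event of Lemma~\ref{block}. On that event $\xi(\tau)\ge v\tau-\beta$. So (\ref{mto}) gives $m_R(J)\ge e^{v\tau-\beta}e^{-(\rho-2\theta)\tau}$, and point 1 follows.
\end{proof}

A \emph{plan} consists of an integer time $t_0$, a fragment $J\in\cJ(t_0)$ and a sequence of rules $R_n=(\pi_n,z_n)$, $n\ge0$. It defines times $t_{n+1}:=t_n+\tau(\pi_n)$ and finite generations $\GG_n\subset\cJ(t_n)$. Here $\GG_0=\{J\}$, and $\GG_{n+1}$ consists of the fragments selected by $R_n$ inside the members of $\GG_n$.

The plan is \emph{fertile up to $n$} if $m_{R_l}(J')\ge4$ for all $l\le n$ and $J'\in\GG_l$. It is \emph{fertile} if this holds for every $n$. Give $J$ the weight $\varpi(J)=1$, and give each fragment selected inside $J'\in\GG_n$ the weight $\varpi(J')/m_{R_n}(J')$. We study
\[
M_n:=\sum_{J'\in\GG_n}\varpi(J').
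\]

Suppose that $J,R_0,\dots,R_n$ are chosen in an $\cF_{t_0}$-measurable way, with deterministic patterns. Fertility up to $n$ is then an $\cF_{t_n}$-measurable event. On this event, and given $\cF_{t_n}$, the variable $M_{n+1}$ is a sum of independent terms indexed by $J'\in\GG_n$. The term indexed by $J'$ has mean $\varpi(J')$ and lies in $[0,B_{\pi_n}\varpi(J')]$. Also $\sum_{\GG_n}\varpi(J')^2\le4^{-n}M_n$. On this event we therefore have $\EE[M_{n+1}\mid\cF_{t_n}]=M_n$,
\begin{equation}\label{var}
\EE\big[(M_{n+1}-M_n)^2\mid\cF_{t_n}\big]\le B_{\pi_n}^24^{-n}M_n,
\end{equation}
and, by Hoeffding's inequality \cite{Ho}, for every $\lambda>0$,
\begin{equation}\label{hoef}
\PP\big(|M_{n+1}-M_n|>\lambda B_{\pi_n}2^{-n}\sqrt{M_n}\ \big|\ \cF_{t_n}\big)\le2e^{-2\lambda^2}.
\end{equation}

Call a pattern \emph{useful} if it has the property of Lemma~\ref{pattern} for some $(v,\beta,\delta)$. For such a pattern $\pi$ and $J\in\cJ(t_0)$, the \emph{straight plan} from $J$ uses $\pi$ at every step to follow the line
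\[
f_J(t):=-\log|J|+\hat v(t-t_0).
\]
It depends only on $\pi$, $t_0$ and $J$. It is fertile, by Lemma~\ref{pattern} and induction.

\begin{theorem}\label{straight}
Let $\pi$ be a useful pattern.
\begin{enumerate}
\item For the straight plan from a fragment $J\in\cJ(t_0)$, $(M_n)$ is a martingale bounded in $L^2$, and $\PP(M_\infty>0\mid\cF_{t_0})\ge(1+2B_\pi^2)^{-1}$.
\item Almost surely, every open set $D$ that meets $F(\infty)$ contains a fragment, at some integer time, whose straight plan has $M_\infty>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Summing (\ref{var}) gives $\EE[M_n^2\mid\cF_{t_0}]\le1+2B_\pi^2$. Hence $\EE[M_\infty\mid\cF_{t_0}]=1$, and point 1 follows from the Cauchy--Schwarz inequality.

For point 2 it suffices to treat a fixed interval $D$ with rational endpoints. Let $A$ be the event that a suitable fragment exists. If $x\in D\cap F(\infty)$, then $I_x(n)\subset D$ for all large $n$. So, by point 1, $\liminf_n\PP(A\mid\cF_n)>0$ on the event that $D$ meets $F(\infty)$. We conclude by L\'evy's zero--one law, which gives $\PP(A\mid\cF_n)\to\mathbf 1_A$.
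\end{proof}

\section{Limit theorems.}\label{slim}

The first result of this section bounds the speed of convergence of $M_n$ for uncountably many plans at once. In particular, it applies to plans chosen with knowledge of the whole fragmentation.

Fix an enumeration of the patterns. Let $\|\pi\|$ be the maximum of $100$, $\tau^2$, $N$, $B_\pi$ and the rank of $\pi$ in the enumeration. Given an integer $K\ge1$, write $\bar t:=t+K$. A plan is \emph{$K$-admissible} if
\[
|J|\ge\exp(-\bar t_0^{\,2}),\qquad\text{and}\qquad\|\pi_n\|\le\bar t_n,\quad|z_n|\le\bar t_n^{\,2}\quad\text{for all }n .
\]
For such a plan,
\begin{equation}\label{times}
\bar t_{n+1}\le\bar t_n+\sqrt{\bar t_n}\le1.1\,\bar t_n .
\end{equation}

\begin{proposition}\label{uniform}
Almost surely, for every $K$ there is $t^*_K<\infty$ with the following property. For every fertile $K$-admissible plan, $M_n$ has a finite limit $M_\infty$, and
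\[
\big|\sqrt{M_\infty}-\sqrt{M_n}\big|\le3\,\bar t_n^{\,3}\,2^{-n}\qquad\text{whenever }t_n\ge t_K^*.
\]
\end{proposition}

\begin{proof}
Fix $K$ and an integer $t$. We count the initial segments $(t_0,J,R_0,\dots,R_n)$ of $K$-admissible plans with $t_n=t$. At each integer time in $[0,t]$, either no rule is applied or one of at most $\bar t\,(2\bar t^{\,3}+1)$ rules is. So there are at most $(3\bar t^{\,4})^{\bar t}$ choices for $(t_0,R_0,\dots,R_n)$. The fragment $J$ is specified by its rank, from left to right, among the members of $\cJ(t_0)$ of length at least $\exp(-\bar t_0^{\,2})$. There are at most $\exp(\bar t^{\,2})$ possible ranks.

Apply (\ref{hoef}) with $\lambda=\bar t^{\,2}$ to each of these choices, and recall that $B_{\pi_n}\le\bar t$. The probability that one of the segments is fertile up to $n$ and violates
\begin{equation}\label{step}
|M_{n+1}-M_n|\le\bar t_n^{\,3}\,2^{-n}\sqrt{M_n}
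\end{equation}
is at most $2(3\bar t^{\,4})^{\bar t}\exp(\bar t^{\,2}-2\bar t^{\,4})$. This is summable in $t$. By the Borel--Cantelli lemma, there is $t_K^*$ such that (\ref{step}) holds for every fertile $K$-admissible plan and every $n$ with $t_n\ge t_K^*$.

Inequality (\ref{step}) implies $|\sqrt{M_{n+1}}-\sqrt{M_n}|\le\bar t_n^{\,3}2^{-n}$. We sum these bounds, using (\ref{times}) and $\sum_{l\ge0}(1.1^3/2)^l<3$.
\end{proof}

The second result is needed only for the critical case with $a=0$ or $b=\infty$. It is a form of the degeneracy of critical additive martingales, which goes back to Biggins \cite{Bi} for branching random walks.

\begin{proposition}\label{extreme}
At most two values $v>c$ satisfy $\kappa^*(v)=v$. For each of them, almost surely, as $n\to\infty$ through the integers,
\[
\text{either}\quad\sup_{J\in\cJ(n)}e^{vn}|J|\to0\qquad\text{or}\quad\inf_{J\in\cJ(n)}e^{vn}|J|\to\infty .
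\]
\end{proposition}

\begin{proof}
If $\kappa^*(v)=v$, then $\kappa(q')\le(q'+1)v$ for all $q'$, with equality at some $q$. By (\ref{nondeg}), $q\ne-1$. So $v$ is either the maximum of $\kappa(q')/(q'+1)$ over $q'>-1$, or its minimum over $q'<-1$.

By (\ref{moments}), $Z_n:=\sum_{J\in\cJ(n)}(e^{vn}|J|)^{q+1}$ is a non-negative martingale with mean $1$, so it converges almost surely. It suffices to show that its largest term $\alpha_n$ tends to $0$.

The events $\{\xi(1)<v\}$ and $\{v<\xi(1)<\infty\}$ both have positive probability. So $\PP(Z_1>1)>0$, whatever the sign of $q+1$, and $Z_1$ is not constant. Hence there are $\epsilon,p>0$ with $\PP(|Z_1-y|>\epsilon)\ge p$ for every real $y$. Given $\cF_n$, the variable $Z_{n+1}$ is the sum of $\alpha_n$ times a copy of $Z_1$ and an independent variable. Therefore, for each $\alpha>0$,
\[
\PP\big(|Z_{n+1}-Z_n|>\epsilon\alpha\mid\cF_n\big)\ge p\,\mathbf 1_{\{\alpha_n\ge\alpha\}} .
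\]
Since $Z_n$ converges, the conditional Borel--Cantelli lemma shows that $\alpha_n\ge\alpha$ for only finitely many $n$.
\end{proof}

\section{The Hausdorff dimension.}\label{sdim}

A \emph{gauge} is a non-decreasing function $g:(0,1]\to(0,\infty)$ with $g(0+)=0$, and $\cH^g$ is the associated Hausdorff measure. We refer to \cite{Fa} for Hausdorff, packing and box dimensions.

\begin{theorem}[Multifractal spectrum]\label{main}
Assume (\ref{nondeg}). Almost surely, the following holds simultaneously for all $v>c$, all $0\le a\le b\le\infty$ with $a<\infty$ and $b>0$, and all open sets $D$ that meet $F(\infty)$. We write $\rho:=\rho(v,\log(b/a))$ and $d:=1-\rho/v$.
\begin{enumerate}
\item Suppose that $0<a\le b<\infty$.

$\bullet$ If $\rho>v$, then $G_{(v,a,b)}=E_{(v,a,b)}=\emptyset$.

$\bullet$ If $\rho\le v$, let $A$ be either $G_{(v,a,b)}\cap D$ or $E_{(v,a,b)}\cap D$. Then $A$ is uncountable,
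\[
\dim_HA=\dim_PA=1-\rho/v,
\]
and for every gauge $g$,
\[
\cH^g(A)=\begin{cases}\infty&\text{if }\ \limsup_{r\to0}\dfrac{\log g(r)}{\log r}\le d,\\[2mm]0&\text{otherwise.}\end{cases}
\]
In the first case $\cH^g$ is not even $\sigma$-finite on $A$.

These statements remain true, on the same event, if $e^{vt}$ is replaced by $e^{f(t)}$ in the definition of the two sets, for any $C^1$ function $f$ with $f'(t)\to v$.

\item Suppose that $a=0$ or $b=\infty$, so that $\rho=\kappa^*(v)$.

$\bullet$ If $\rho\ge v$, then $E_{(v,a,b)}=\emptyset$.

$\bullet$ If $\rho<v$, then $\dim_H(E_{(v,a,b)}\cap D)=1-\rho/v$.
\end{enumerate}
\end{theorem}

\begin{rk}
\begin{enumerate}
\item For a conservative fragmentation, $D$ can be any non-empty open set. Theorem 3 of \cite{Kr} is the formula for $\dim_HG_{(v,a,b)}$, together with the emptiness statement, for fixed parameters with $\rho\ne v$ and under the assumptions recalled in the introduction.
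\item The function $C(v):=v-\kappa^*(v)$ is the one in Berestycki's spectrum $C(v)/v$. Krell and Rouault \cite{KR} proved that $v-\rho\le C(v)$. By Theorem~\ref{levy}, this inequality is strict for finite $b/a$ and becomes an equality in the limit.
\item Branching Brownian motion killed outside a strip of critical width dies out \cite{HHK}. This does not conflict with our result for $\rho=v$. The points that we construct leave the strip infinitely often, by amounts that tend slowly to zero.
\item In point 2 we determine only the Hausdorff dimension, and make no claim about gauges or packing dimension.
\end{enumerate}
\end{rk}

The theorem rests on two propositions. For a curve $f$ and $x\in F(\infty)$, put
\[
X^f_x(t):=f(t)+\log|I_x(t)| .
\]
The first proposition gives the lower bounds.

\begin{proposition}\label{lower}
Almost surely, the following holds. Let $v>c$ and $0<\beta<\infty$ with $\rho:=\rho(v,\beta)\le v$. Let $f$ be $C^1$ with $f'\to v$, let $D$ be an open set that meets $F(\infty)$, and let $g$ be a gauge with $\limsup_{r\to0}\log g(r)/\log r\le1-\rho/v$. Then there is a finite non-zero measure $\mu$ such that:
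\begin{enumerate}
\item $\sup\{\mu(I):I\text{ an interval of length }r\}=o(g(r))$ as $r\to0$;
\item $\mu$-almost every $x$ belongs to $D\cap F(\infty)$ and satisfies, as $t\to\infty$,
\[
\inf_{[t,2t]}X_x^f\to0,\qquad\sup_{[t,2t]}X_x^f\to\beta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the event where Proposition~\ref{uniform} holds and Theorem~\ref{straight}.2 holds for each of the countably many useful patterns. This event has probability one and does not depend on $v,\beta,f,D,g$. The rest of the argument is deterministic.

For $i\ge1$, let $\pi^{(i)},\theta_i,\sigma_i$ be given by Lemma~\ref{pattern} with $\delta=1/i$. Decreasing the $\theta_i$ if necessary, we may assume that they form a non-increasing sequence.

\medskip
$\star$ \emph{Starting the construction.} Choose an integer $t_0$ and a fragment $J\in\cJ(t_0)$, $J\subset D$, whose straight plan for $\pi^{(1)}$ has $M_\infty>0$. Let $\mathcal C$ be the class of curves $h$ on $[t_0,\infty)$ with $h(t_0)=-\log|J|$ and $|h'-v|\le\sigma_1$. These curves are non-negative and increasing, with slope at most $2v$. Choose $K\ge\|\pi^{(1)}\|$ so large that $h(t)\le\bar t^{\,2}$ for all $h\in\mathcal C$ and $t\ge t_0$.

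The times $t_n$ of the straight plan grow linearly. We can therefore fix $n_1$ such that, for this plan,
\begin{equation}\label{start}
t_{n_1}\ge t_K^*\qquad\text{and}\qquad\sqrt{M_{n_1}}>3\,\bar t_{n_1}^{\,3}\,2^{-n_1}.
\end{equation}
Let $h$ be the curve that equals $f_J$ on $[t_0,t_{n_1}]$, equals $f$ on $[t',\infty)$, and is affine in between. Since $f'\to v$, we can choose $t'$ so large that $h\in\mathcal C$.

\medskip
$\star$ \emph{Choosing the plan.} Put $\tilde g(t):=g\big(\exp(-h(t+\sqrt{\bar t}\,))\big)$. As $h(t)\sim vt$, the assumption on $g$ gives $\liminf_{t\to\infty}t^{-1}\log\tilde g(t)\ge-(v-\rho)$. So there are times $t_{n_1}<s_2<s_3<\dots$, tending to infinity, such that for all $i\ge2$ and $t\ge s_i$,
\begin{equation}\label{switch}
\|\pi^{(i)}\|\le\bar t,\qquad|h'(t)-v|\le\sigma_i,\qquad\bar t^{\,7}e^{-(v-\rho+\theta_i)(t-t_0)}\le\tilde g(t).
\end{equation}

Define a plan from $J$ recursively. At time $t_n$, follow $h$ with pattern $\pi^{(i(n))}$, where $i(n)=1$ if $t_n<s_2$, and $i(n)=\max\{i:s_i\le t_n\}$ otherwise. Then $i(n)$ is non-decreasing and tends to infinity. From now on $t_n$, $\GG_n$ and $M_n$ refer to this plan. By Lemma~\ref{pattern} and induction, the plan is fertile, and every $J'\in\GG_n$ satisfies
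\begin{equation}\label{gen}
e^{-h(t_n)}\le|J'|\le e^{\beta-h(t_n)},\qquad\varpi(J')\le e^{-(v-\rho+\theta_{i(n)})(t_n-t_0)}.
\end{equation}
The plan is $K$-admissible, by the choice of $K$ and (\ref{switch}). Its first $n_1$ rules are those of the straight plan, so it satisfies (\ref{start}). Proposition~\ref{uniform} now gives $M_\infty>0$.

\medskip
$\star$ \emph{The measure.} For $J'\in\GG_n$, the plan $(t_n,J',R_n,R_{n+1},\dots)$ is also fertile and, by (\ref{gen}), $K$-admissible. Let $M_\infty(J')$ be its limit, and give $J'$ the mass $\varpi(J')M_\infty(J')$. The mass of $J'$ is the sum of the masses of the fragments selected inside it. These masses therefore define a measure, of total mass $M_\infty$, on the nested sequences $(J_n)$ with $J_n\in\GG_n$. Let $\mu$ be its image under the map that sends $(J_n)$ to the single point of $\bigcap_n\overline{J_n}$.

For $t_n\ge t_K^*$, Proposition~\ref{uniform} gives $M_\infty(J')\le(1+3\bar t_n^{\,3})^2\le16\,\bar t_n^{\,6}$. By (\ref{switch}) and (\ref{gen}), when $n$ is large, each member of $\GG_n$ has mass at most $16\,\tilde g(t_n)/\bar t_n$.

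Let $I$ be an interval of small length $r$, and define $n$ by $e^{-h(t_{n+1})}<r\le e^{-h(t_n)}$. By (\ref{times}), $\tilde g(t_n)\le g(r)$. The members of $\GG_n$ are disjoint and have length at least $r$, so $I$ meets the closures of at most three of them. Hence
\[
\mu(I)\le48\,g(r)/\bar t_n,
\]
which proves point 1.

In particular $\mu$ has no atoms. So $\mu$-almost every $x$ avoids the countably many endpoints of the selected fragments, and lies in a member of every $\GG_n$. Such a point belongs to $D\cap F(\infty)$. By Lemma~\ref{pattern}.2, the infimum and the supremum of $X^h_x$ over $[t_n,t_{n+1}]$ are within $2/i(n)$ of $0$ and $\beta$ respectively. For large $t$ we have $h=f$ on $[t,2t]$, and by (\ref{times}) this interval contains some $[t_n,t_{n+1}]$. Point 2 follows.
\end{proof}

For the upper bounds, let $\mathcal O(v,\beta)$ be the set of $x\in F(\infty)$ such that
\[
0\le\liminf_{t\to\infty}X_x^f(t)\le\limsup_{t\to\infty}X_x^f(t)\le\beta
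\]
for some $C^1$ function $f$ with $f'\to v$. The function $f$ may depend on $x$.

\begin{proposition}\label{upper}
Almost surely, for all $v>c$ and $0\le\beta<\infty$, with $\rho:=\rho(v,\beta)$:

$\bullet$ if $\rho>v$, then $\mathcal O(v,\beta)=\emptyset$;

$\bullet$ if $\rho\le v$ and $s>1-\rho/v$, then $\mathcal O(v,\beta)$ is covered by countably many sets of upper box dimension less than $s$.
\end{proposition}

\begin{proof}
Let $\hat v,\gamma$ be positive rationals, and let $\tau,n_0,K$ be positive integers with $\hat v\tau>\gamma$. The oscillation of a function on an interval is its supremum minus its infimum there. For $n\ge n_0$, let $\mathcal A_n$ be the set of $J\in\cJ(n\tau)$ such that $|J(n_0\tau)|\ge1/K$ and such that $t\mapsto\hat vt+\log|J(t)|$ has oscillation at most $\gamma$ on each interval $[l\tau,(l+1)\tau]$, $n_0\le l<n$. Every member of $\mathcal A_n$ has length at most $e^{-(\hat v\tau-\gamma)(n-n_0)}$.

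Let $p$ be the probability that $\hat vt-\xi(t)$ has oscillation at most $\gamma$ on $[0,\tau]$, and put $m:=e^{\hat v\tau+\gamma}p$. By (\ref{mto}) and the branching property, $\EE\,\sharp\mathcal A_n\le Km^{n-n_0}$. So, almost surely, for all of these countably many parameters, $\sharp\mathcal A_n\le n^2Km^{n-n_0}$ for large $n$. On this event the set
\[
\Lambda_{n_0,K}:=\bigcap_{n\ge n_0}\ \bigcup_{J\in\mathcal A_n}J
\]
is empty if $m<1$, and otherwise has upper box dimension at most $(\log m)/(\hat v\tau-\gamma)$.

Now let $v$ and $\beta$ be arbitrary, and let $0\le q<\rho$. By Theorem~\ref{levy}.2, there is $\epsilon>0$ with $q<\rho(v,\beta+4\epsilon)$. Choose a rational $\gamma\in(\beta+\epsilon,\beta+2\epsilon)$, a large integer $\tau$, and a rational $\hat v$ with $|\hat v-v|\tau<\epsilon$. If $x\in\mathcal O(v,\beta)$, the oscillation of $\hat vt+\log|I_x(t)|$ on $[l\tau,(l+1)\tau]$ is at most $\beta+\epsilon+o(1)$ as $l\to\infty$. Therefore
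\[
\mathcal O(v,\beta)\subset\bigcup_{n_0,K}\Lambda_{n_0,K}.
\]

It remains to bound $m$. On the event that defines $p$, the path $vt-\xi(t)$ has oscillation at most $\beta+3\epsilon$ on $[0,\tau]$. After adding a suitable $y\in\epsilon\mathbb Z\cap[0,\beta+4\epsilon]$, it stays in $[0,\beta+4\epsilon]$. By Theorem~\ref{levy}.1 and a union bound over $y$, we get $m\le C'e^{(v-q)\tau}$, with $C'$ independent of $\tau$ and $\hat v$.

If $\rho>v$, take $q\in(v,\rho)$; then $m<1$ for large $\tau$. If $\rho\le v$, take $q$ with $1-q/v<s$; then $(\log m)/(\hat v\tau-\gamma)<s$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$\bullet$ \emph{The case $0<a\le b<\infty$.} Put $\beta:=\log(b/a)$, and let $f$ be $C^1$ with $f'\to v$, for instance $f(t)=vt$. Both sets, defined with $e^{f(t)}$, are contained in $\mathcal O(v,\beta)$. By Proposition~\ref{upper} they are empty if $\rho>v$.

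Let $\rho\le v$. The packing dimension is countably stable and at most the upper box dimension, so Proposition~\ref{upper} gives $\dim_PA\le d$. Suppose that $\limsup_{r\to0}\log g(r)/\log r>d$. Then there are $s>d$ and $r_n\to0$ with $g(r_n)\le r_n^s$. A set of upper box dimension less than $s$ is covered by $o(r_n^{-s})$ intervals of length $r_n$, so it is $\cH^g$-null. Hence $\cH^g(A)=0$.

Suppose instead that $\limsup_{r\to0}\log g(r)/\log r\le d$. Apply Proposition~\ref{lower} to the function $f-\log a$. By its point 2, the measure $\mu$ is carried by $E_{(v,a,b)}\cap D\subset A$. By its point 1, every set of finite $\cH^g$-measure is $\mu$-null. So $\cH^g$ is not $\sigma$-finite on $A$. The gauge $1/\log(e/r)$ shows that $A$ is uncountable. When $d>0$, the gauge $r^d$ shows that $\dim_HA\ge d$. Since $\dim_HA\le\dim_PA$, point 1 is proved.

\medskip
$\bullet$ \emph{The case $a=0$ or $b=\infty$: lower bound.} Suppose that $\kappa^*(v)<v$. By Theorem~\ref{levy}.3, $\rho(v,\gamma)<v$ for all large finite $\gamma$. Put $\ell(t):=\log\log(t+3)$ and
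\[
\phi:=\begin{cases}\log a+\ell\sin^2\ell&\text{if }a>0,\\ \log b-\gamma-\ell\sin^2\ell&\text{if }b<\infty,\\ \ell\sin\ell&\text{if }a=0\text{ and }b=\infty .\end{cases}
\]
Then $\liminf\phi=\log a$, $\limsup\phi+\gamma=\log b$, and $\phi'(t)=o(1/t)$. Apply Proposition~\ref{lower} with width $\gamma$, with $f(t)=vt-\phi(t)$ and with $g(r)=r^{1-\rho(v,\gamma)/v}$. For $\mu$-almost every $x$, the infimum and the supremum of $s\mapsto vs+\log|I_x(s)|$ over $[t,2t]$ are $\phi(t)+o(1)$ and $\phi(t)+\gamma+o(1)$. So $\mu$ is carried by $E_{(v,a,b)}\cap D$, and this set has Hausdorff dimension at least $1-\rho(v,\gamma)/v$. Now let $\gamma\to\infty$.

\medskip
$\bullet$ \emph{The case $a=0$ or $b=\infty$: upper bound.} Let $x\in E_{(v,a,b)}$. We have $b>0$ and $a<\infty$, and $|I_x(t)|$ is non-increasing. So there is an integer $K$ such that each of the conditions
\begin{equation}\label{io}
e^{vn}|I_x(n)|\ge1/K,\qquad\qquad0<e^{vn}|I_x(n)|\le K
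\end{equation}
holds for infinitely many integers $n$. If $\kappa^*(v)=v$, Proposition~\ref{extreme} rules this out, and the set is empty.

By (\ref{moments}) and the Borel--Cantelli lemma, almost surely, for every rational $q$ with $\kappa(q)>-\infty$ we have $\sum_{J\in\cJ(n)}|J|^{q+1}\le n^2e^{-n\kappa(q)}$ for large $n$. Let $s\ge0$ with $s>d$. Since $d=\inf_q\,(q+1-\kappa(q)/v)$, we can choose such a $q$ with $s>q+1-\kappa(q)/v$. Let $\mathcal B_n$ be the set of fragments at time $n$ that satisfy the first condition in (\ref{io}) if $s\le q+1$, and the second condition otherwise. In both cases, for large $n$,
\[
\sum_{J\in\mathcal B_n}|J|^s\le K^{|q+1-s|}\,n^2\,e^{n(v(q+1-s)-\kappa(q))},
\]
and the right-hand side is summable in $n$.

If $d<0$, take $s=0$. Then $\mathcal B_n$ is empty for large $n$, whatever $K$ is, so $E_{(v,a,b)}=\emptyset$. If $d>0$, the points covered by infinitely many of the $\mathcal B_n$ form a set of zero $s$-dimensional Hausdorff measure. Taking the union over $K$ and letting $s$ decrease to $d$ gives $\dim_HE_{(v,a,b)}\le d$.
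\end{proof}

Because the critical case is included, there is a smallest possible asymptotic oscillation around $e^{-vt}$, and it is attained.

\begin{corollary}
If $v>c$ and $\kappa^*(v)<v$, the function $W^{(-v)}$ has a first zero $\beta_c(v)\in(0,\infty)$. Almost surely on $\{F(\infty)\ne\emptyset\}$, for all such $v$ and all $0<a\le b<\infty$,
\[
G_{(v,a,b)}\ne\emptyset\iff b/a\ge e^{\beta_c(v)} .
\]
For the other values $v>c$, all the sets $G_{(v,a,b)}$ are empty.
\end{corollary}

\begin{proof}
By Theorem~\ref{levy}, $\rho(v,\cdot)$ decreases continuously from $\infty$ to $\kappa^*(v)$, strictly where it is finite. If $\kappa^*(v)\ge v$, it stays above $v$ for every finite width. Otherwise it takes the value $v$ at a unique point $\beta_c$. By (\ref{rho}), $W^{(-v)}$ vanishes at $\beta_c$ and nowhere before. Now apply Theorem~\ref{main}.
\end{proof}

\begin{rk}
Let each interval be cut at rate $1$ at a uniform point, a case not covered by \cite{Kr}. Then $\kappa(q)=q/(q+2)$, and $\kappa^*(v)<v$ exactly when $3-2\sqrt2<v<3+2\sqrt2$. The Laplace transform of $W^{(-v)}$ is $(\lambda+2)/(v\lambda^2+(3v-1)\lambda+2v)$. Inverting it gives
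\[
\beta_c(v)=\frac{2v}{\sqrt{6v-1-v^2}}\,\arccos\Big(-\frac{v+1}{\sqrt{8v}}\Big).
\]
For example, $G_{(1,a,b)}$ is non-empty if and only if $b/a\ge e^{3\pi/4}$. When equality holds, it is dense, uncountable and of dimension zero.
\end{rk}

\section{Appendix.}

We prove Theorem~\ref{levy}. The rate $v$ is fixed, and we write $\rho_\beta$ for $\rho(v,\beta)$.

\subsection{The proof of Theorem \ref{levy}.1.}

As in \cite{B97}, we continue (\ref{exit}) analytically in $q$. Put
\[
A(q,\beta):=\bE_0\big[e^{qT_\beta};\,Y_{T_\beta}=\beta\big],
\]
and let $q_0\in[0,\infty]$ be the abscissa of convergence of this Laplace transform. By (\ref{exit}) and analytic continuation,
\begin{equation}\label{AW}
A(q,\beta)\,W^{(-q)}(\beta)=1/w\qquad\text{for }\operatorname{Re}q<q_0 .
\end{equation}
Hence $\rho_\beta\ge q_0$. Landau's theorem \cite[Theorem II.5b]{Wi} states that the Laplace transform of a positive measure is singular at its abscissa of convergence, when this is finite. So $q_0<\infty$ forces $W^{(-q_0)}(\beta)=0$. Thus $q_0=\rho_\beta$ in all cases. If $\rho_\beta<\infty$, letting $q\uparrow\rho_\beta$ in (\ref{AW}) gives $A(\rho_\beta,\beta)=\infty$. Then $\bE_0[e^{\rho_\beta T_\beta}]=\infty$, which implies the second assertion of point 1.

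Put $p:=W(0)/W(\beta)>0$. By (\ref{exit}), $\bP_y(Y_{T_\beta}=\beta)\ge p$ for all $y\in[0,\beta]$. As $Y$ has no positive jumps, the strong Markov property gives, for $0<y\le\beta$ and $q\ge0$,
\begin{equation}\label{factor}
A(q,\beta)=A(q,y)\ \bE_y\big[e^{qT_\beta};\,Y_{T_\beta}=\beta\big],
\end{equation}
and both factors are at least $p$. By the Markov property at time $t$, for all $y\in[0,\beta]$,
\[
p\,e^{qt}\,\bP_y(T_\beta>t)\le\bE_y\big[e^{qT_\beta};\,Y_{T_\beta}=\beta\big]\le A(q,\beta)/p .
\]
For $q<\rho_\beta$ the right-hand side is finite. Taking left limits in $t$ gives the first assertion.

\subsection{The proof of Theorem \ref{levy}.2.}

We have $\rho_0=\infty$ because $W^{(-q)}(0)=1/w$. By (\ref{factor}), $A(q,y)\le A(q,\beta)/p$ for $0<y\le\beta$, so $\rho_\beta$ is non-increasing in $\beta$.

$\bullet$ \emph{Continuity.} Let $0\le q<\rho_\beta$. Then $W^{(-q')}(\beta)>0$ for all $q'\in[0,q]$. By joint continuity the same holds at every $\beta'$ near $\beta$, so $\rho_{\beta'}\ge q$. Together with monotonicity, this gives right-continuity.

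Suppose that $\rho_\beta<\rho_{\beta-}$ for some $\beta>0$. For $0<x<\beta$, the function $q\mapsto W^{(-q)}(x)$ is positive and non-increasing on $[0,\rho_{\beta-})$, by (\ref{AW}). Letting $x\uparrow\beta$, we see that $q\mapsto W^{(-q)}(\beta)$ is non-negative and non-increasing there. It vanishes at $\rho_\beta$, hence on all of $[\rho_\beta,\rho_{\beta-})$. This is impossible for a non-zero entire function.

$\bullet$ \emph{Strict monotonicity.} Put $\bar L(x):=L((x,\infty))$. Comparing Laplace transforms shows that $h:=W^{(-q)}$ satisfies
\begin{equation}\label{volterra}
w\,h(x)=1+\int_0^x\big(k-q+\bar L(x-y)\big)h(y)\,dy,\qquad x\ge0.
\end{equation}
If $L((0,z))=0$, then $\bar L$ is constant on $(0,z)$. In that case (\ref{volterra}) makes $h$ an exponential function on $[0,z]$, with no zero. Thus
\begin{equation}\label{support}
W^{(-q)}(z)=0\quad\Longrightarrow\quad L((0,z))>0 .
\end{equation}
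In particular $\rho_\beta<\infty$ implies $L((0,\beta))>0$.

Suppose that $\rho_\beta=\rho_{\beta'}=q<\infty$ with $\beta<\beta'$. Let $z\in(0,\beta]$ be the first zero of $h=W^{(-q)}$. Then $\rho_z\le q$. By monotonicity, $\rho_x=q$ for all $x\in[z,\beta']$, so $h=0$ on $[z,\beta']$. Subtracting (\ref{volterra}) at $\beta'$ from (\ref{volterra}) at $z$ gives
\[
\int_0^z\big(\bar L(z-y)-\bar L(\beta'-y)\big)h(y)\,dy=0 .
\]
As $h>0$ on $[0,z)$, we get $L((s,s+\beta'-z])=0$ for almost every $s\in(0,z)$. Hence $L((0,z))=0$, which contradicts (\ref{support}).

\subsection{The proof of Theorem \ref{levy}.3.}

For every real $q$ with $\kappa(q)>-\infty$,
\[
\bP_0(T_\beta>n)\le e^{|q|\beta}\,\bE_0\big[e^{qY_n};\,\xi(n)<\infty\big]=e^{|q|\beta-n(\kappa(q)-qv)} .
\]
By point 1, $\rho_\beta\ge\kappa^*(v)$.

For the converse we use the lower bound in Cram\'er's theorem, which needs no moment assumption \cite[Theorem 2.2.3]{DZ}. Applied to $\xi$ without killing, and multiplied by the survival probability $e^{-kn}$, it gives
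\[
\liminf_{n\to\infty}\frac1n\log\bP\big(\xi(n)/n\in O\big)\ge-\inf_O\kappa^*
\]
for every open set $O\subset(c,\infty)$. The function $\kappa^*$ is convex and finite on $(c,\infty)$, hence continuous there. So, given $\epsilon>0$, there is an integer $n$ such that each of the events $\{0<vn-\xi(n)<n\}$ and $\{-n<vn-\xi(n)<0\}$ has probability at least $e^{-(\kappa^*(v)+\epsilon)n}$. On either event, $|vs-\xi(s)|\le(v+1)n$ for all $s\le n$.

On each successive time interval of length $n$, prescribe the first event if $Y$ starts the interval below $Y_0$, and the second event otherwise. Then $|Y-Y_0|\le n$ at the multiples of $n$, and $|Y-Y_0|\le(v+2)n$ at all times. With $\beta:=2(v+2)n$ we obtain
\[
\bP_{\beta/2}(T_\beta\ge ln)\ge e^{-(\kappa^*(v)+\epsilon)ln}\qquad\text{for all integers }l\ge1 .
\]
By point 1, $\rho_\beta\le\kappa^*(v)+\epsilon$. Since $\rho_\beta$ is non-increasing in $\beta$, the proof is complete. \qed

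\end{document}
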